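\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsfonts}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ba}{\backslash}
\newcommand{\btu}{\bigtriangleup}
\newproof{proof}{Proof}
\newproof{prooft}{Proof of Theorem~\ref{split}}

\begin{document}

\title{A short proof of the splitter theorem for tight multimatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the splitter theorem of Chun, Chun and Noble for connected tight multimatroids. It uses only the definitions and elementary facts about matroid circuits. Bouchet's chain theorem, on which the original proof relies, follows as a corollary.
\end{abstract}

\begin{keyword}matroid \sep delta-matroid \sep multimatroid \sep connectivity \sep chain theorem \sep splitter theorem
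\MSC[2020]{05B35}
\end{keyword}

\maketitle

\section{Introduction}

A \emph{matroid} consists of a finite set $E$ and an increasing, submodular, integer-valued \emph{rank function} $r$ on the subsets of $E$, with $0\le r(S)\le |S|$ for all $S$. It is \emph{connected} if $E$ has no partition into non-empty sets $X$ and $Y$ with $r(X)+r(Y)=r(E)$. Inductive arguments about connected matroids often use the chain theorem of Tutte~\cite{Tutte66}, or its strengthening, the splitter theorem of Brylawski~\cite{Bry72} and Seymour~\cite{Seymour77}.

\begin{theorem}\label{th:tutte}
If $M$ is a connected matroid and $e\in E(M)$, then at least one of $M\ba e$ and $M/e$ is connected.
\end{theorem}

\begin{theorem}\label{th:bry}
If $M$ is a connected matroid, $N$ is a connected minor of $M$ and $e\in E(M)-E(N)$, then at least one of $M\ba e$ and $M/e$ is a connected matroid having $N$ as a minor.
\end{theorem}

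Both results extend to Bouchet's tight multimatroids, and through them to even delta-matroids. The chain theorem was extended by Bouchet~\cite[Theorem~8.7]{mmiii}, and the splitter theorem by Chun, Chun and Noble~\cite[Theorem~2.4]{CCN}. The proof in~\cite{CCN} takes Bouchet's chain theorem as given. It also uses his theory of fundamental graphs, in particular their behaviour under minors and the correspondence between their components and separators, together with a version of the Scum Theorem and lemmas on singular elements. More recently, Li and Xie~\cite[Theorem~3.7]{LX} have described the connected even delta-matroids that have a disconnected single-element deletion. Their argument also uses fundamental graphs.

Our purpose is to prove the multimatroid splitter theorem without any of these tools. There are three short steps. First, if an elementary minor is disconnected, then tightness gives a circuit through the removed element on each side of the separation. Second, one application of circuit elimination to these two circuits shows that the other elementary minors at the same skew class are connected. Third, a rank calculation shows that they retain the given minor.

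The statement of the first step is essentially Lemma~2.7 of~\cite{CCN}, where it is deduced from the theory of fundamental graphs. The third step follows the idea used in~\cite{CCN}. What we contribute is a direct proof of the first step, and the second step, which removes the appeal to the chain theorem. Looking for a circuit of one minor that crosses a separation of another is an idea from the usual proof of Theorem~\ref{th:tutte}, and the circuit that we find is the one familiar from parallel connections of matroids; see~\cite[Sections~4.3 and~7.1]{Oxley11}.

Section~\ref{sec:main} contains the definitions and the whole proof. In Section~\ref{sec:app} we recover the chain theorem and the results for even delta-matroids.

\section{Multimatroids and the splitter theorem}\label{sec:main}

Our terminology is that of Bouchet~\cite{mmi,mmii,mmiii}. Let $\Omega$ be a partition of a finite set $U$ into \emph{skew classes}. Two distinct elements of one skew class form a \emph{skew pair}. A \emph{subtransversal} is a subset of $U$ containing no skew pair. It is a \emph{transversal} if it meets every skew class, and a \emph{near-transversal} if it avoids exactly one. If $X$ is a union of skew classes, then a \emph{transversal of $X$} is a subtransversal contained in $X$ that meets every skew class in $X$.

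A \emph{multimatroid} is a triple $Q=(U,\Omega,r)$, where $r$ is an integer-valued function on the subtransversals such that
\begin{enumerate}[label=(R\arabic*)]
\item on the subsets of each transversal, $r$ is the rank function of a matroid; and
\item $r(S\cup u)+r(S\cup v)\ge 2r(S)+1$ whenever $\{u,v\}$ is a skew pair and $S$ is a subtransversal avoiding its skew class.
\end{enumerate}
The \emph{independent sets} and \emph{circuits} of $Q$ are those of the matroids in (R1). We say that a subtransversal $S$ \emph{spans} an element $u$ if $S$ avoids the skew class of $u$ and $r(S\cup u)=r(S)$. By (R1), the equality holds exactly when some circuit $C$ satisfies $u\in C\subseteq S\cup u$. So if $S$ spans $u$, then so does every larger subtransversal avoiding the skew class of $u$.

In this language, (R2) says that a subtransversal spans at most one element of each skew class. The multimatroid is \emph{tight} if all its skew classes have at least two elements and every near-transversal spans an element of the skew class that it avoids.

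For a subtransversal $A$, the \emph{minor} $Q|A$ is the multimatroid whose skew classes are those avoiding $A$ and whose rank function is
\[ r_A(S)=r(S\cup A)-r(A).\]
Clearly $(Q|A)|B=Q|(A\cup B)$. We write $Q|e$ and $r_e$ when $A=\{e\}$, and call $Q|e$ an \emph{elementary minor}.

A union $X$ of skew classes is a \emph{separator} if $r(S)=r(S\cap X)+r(S-X)$ for every subtransversal $S$. In that case $U-X$ is a separator too. A separator other than $\emptyset$ and $U$ is \emph{proper}, and $Q$ is \emph{connected} if it has no proper separator.

We can now state the theorem of Chun, Chun and Noble.

\begin{theorem}\label{split}
Let $Q$ be a connected tight multimatroid, let $A$ be a subtransversal for which $Q|A$ is connected, and let $e\in A$. Then
\begin{enumerate}[label=(\roman*)]
\item $Q|e$ is connected; or
\item for every skew pair $\{e,x\}$, the multimatroid $Q|x$ is connected and has $Q|A$ as a minor.
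\end{enumerate}
\end{theorem}

Besides circuit elimination in a matroid, we use three observations, valid in every multimatroid.
\begin{enumerate}[label=(P\arabic*)]
\item \emph{If $\{u,v\}$ is a skew pair, $S$ spans $u$ and $T$ spans $v$, then $S\cup T$ is not a subtransversal.} Otherwise it would span both $u$ and $v$.
\item \emph{Let $S$ be a subtransversal that avoids the skew class of $u$ and does not span $u$. Then $S$ is a circuit of $Q$ if and only if it is a circuit of $Q|u$.} Indeed, no subset of $S$ spans $u$, so $r(u)=1$ and $r_u$ agrees with $r$ on the subsets of $S$.
\item \emph{A union $X$ of skew classes is a separator if and only if no circuit meets both $X$ and $U-X$.} This is the corresponding fact about matroids~\cite[Section~4.2]{Oxley11}, applied within each transversal.
\end{enumerate}

Tightness is needed only in the following lemma.

\begin{lemma}\label{cct}
Let $e$ be an element of a connected tight multimatroid $Q$, and let $X$ be a proper separator of $Q|e$. Then $Q$ has a circuit $C$ with $\{e\}\subsetneq C\subseteq X\cup e$.
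\end{lemma}

\begin{proof}
As $Q$ is connected, (P3) gives a circuit $F$ of $Q$ meeting both $X$ and $U-X$. The set $F\cap X$ is independent. By (R2), an independent set can be enlarged by an element of any skew class that it avoids, since that class has at least two elements. So $F\cap X$ extends to an independent transversal $B$ of $X$.

Choose $c\in F\cap X$, let $\omega$ be its skew class and put $I=B-c$. Then $I$ spans no element of $\omega$. It does not span $c$, because $B$ is independent. It spans no other element of $\omega$ by (P1), because $F-c$ spans $c$ and $I\cup(F-c)$ is a subtransversal.

Let $T$ be a transversal of the complement of $X$ in $Q|e$. By tightness, the near-transversal $I\cup T\cup e$ spans some $d\in\omega$, that is, $r_e(I\cup d\cup T)=r_e(I\cup T)$. As $X$ is a separator of $Q|e$, subtracting $r_e(T)$ gives $r_e(I\cup d)=r_e(I)$. Thus $I\cup e$ spans $d$ in $Q$, and there is a circuit $C$ with $d\in C\subseteq I\cup\{d,e\}$. Since $I$ does not span $d$, this circuit contains $e$. \qed
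\end{proof}

\begin{prooft}
Suppose that $Q|e$ has complementary proper separators $X$ and $Y$, and let $\{e,x\}$ be a skew pair. Lemma~\ref{cct} gives circuits $C_X$ and $C_Y$ of $Q$ with
\[ \{e\}\subsetneq C_X\subseteq X\cup e \qquad\text{and}\qquad \{e\}\subsetneq C_Y\subseteq Y\cup e. \]

We first show that $Q|x$ is connected. The circuits $C_X$ and $C_Y$ are distinct and lie in a common transversal, so circuit elimination gives a circuit $K\subseteq (C_X\cup C_Y)-e$ of $Q$. As $C_X-e$ and $C_Y-e$ are independent, $K$ meets both $X$ and $Y$. Hence $K$ is not a circuit of $Q|e$, by (P3), and so $K$ spans $e$, by (P2). Therefore $K$ does not span $x$, and (P2) shows that $K$ is a circuit of $Q|x$.

If $Q|x$ were disconnected, then by (P3) it would have a proper separator $Z$ disjoint from $K$. Lemma~\ref{cct}, applied to $x$, would give a subtransversal contained in $Z$ that spans $x$. Its union with $K$ would be a subtransversal, contrary to (P1). So $Q|x$ is connected.

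It remains to find $Q|A$ as a minor of $Q|x$. Let $W$ be the ground set of $Q|A$. For each subtransversal $S\subseteq W$ we have $r_A(S)=r_e(S\cup(A-e))-r_e(A-e)$, and hence
\begin{equation}\label{eq:sum}
\begin{split}
r_A(S)={}&\bigl[r_e((S\cup A)\cap X)-r_e(A\cap X)\bigr]\\
&+\bigl[r_e((S\cup A)\cap Y)-r_e(A\cap Y)\bigr].
\end{split}
\end{equation}
Applied to $S\cap X$ and to $S\cap Y$, this formula shows that the two brackets equal $r_A(S\cap X)$ and $r_A(S\cap Y)$. So $W\cap X$ is a separator of $Q|A$. As $Q|A$ is connected, we may assume by symmetry that $W\subseteq Y$.

Now $A\cap X$ is a transversal of $X$, the first bracket in~\eqref{eq:sum} vanishes, and the second does not involve $A\cap X$. Thus $Q|A$ is unchanged if we replace $A\cap X$ by any other transversal of $X$, and we may assume that $C_X\subseteq A$. Then, for each subtransversal $S\subseteq W$, the set $S\cup(A-e)$ spans $e$ and so does not span $x$. Writing $A'=(A-e)\cup x$, we obtain
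\[ r(S\cup A')=r(S\cup A)+1. \]
Subtracting the case $S=\emptyset$ gives $r_{A'}=r_A$. Hence $Q|A=Q|A'=(Q|x)|(A-e)$, and (ii) holds. \qed
\end{prooft}

\section{Applications to chain theorems and delta-matroids}\label{sec:app}

The results in this section are known. We include them to show that they too follow from the argument above. The first is Bouchet's chain theorem~\cite[Theorem~8.7]{mmiii}.

\begin{corollary}\label{chain}
If $\omega$ is a skew class of a connected tight multimatroid $Q$, then $Q|e$ is disconnected for at most one $e\in\omega$.
\end{corollary}

\begin{proof}
Suppose that $Q|e$ is disconnected, and let $A$ be a transversal containing $e$. Then $Q|A$ is empty and hence connected. By Theorem~\ref{split}, $Q|x$ is connected for every $x\in\omega-e$. \qed
\end{proof}

A \emph{delta-matroid} $D$ is a finite set $E$ with a non-empty family of \emph{feasible} subsets such that, for all feasible $F_1$ and $F_2$ and all $u\in F_1\btu F_2$, some $v\in F_1\btu F_2$ makes $F_1\btu\{u,v\}$ feasible. It is \emph{even} if all its feasible sets have sizes of the same parity. For its minors and connectivity, which extend those of matroids, see~\cite[Section~1]{CCN}.

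The delta-matroid $D$ determines, and is determined by, a multimatroid $Q_2(D)$ with skew classes $\{e,e'\}$ for $e\in E$, whose maximal independent sets are the sets $F\cup\{e':e\in E-F\}$ with $F$ feasible. This multimatroid is tight exactly when $D$ is even, and connected exactly when $D$ is connected. Moreover $Q_2(D)|e=Q_2(D/e)$ and $Q_2(D)|e'=Q_2(D\ba e)$. These facts may be found in~\cite{mmi,mmiii} and~\cite[Section~3]{CCN}.

\begin{corollary}\label{delta}
If $D$ is a connected even delta-matroid, $N$ is a connected minor of $D$ and $e\in E(D)-E(N)$, then at least one of $D\ba e$ and $D/e$ is a connected delta-matroid having $N$ as a minor.
\end{corollary}

\begin{proof}
We have $Q_2(N)=Q_2(D)|A$ for a subtransversal $A$ containing one element $u$ of $\{e,e'\}$. If $Q_2(D)|u$ is connected, then it corresponds to the required minor. If not, then by Theorem~\ref{split} the other element of $\{e,e'\}$ gives the required minor. \qed
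\end{proof}

The bases of a matroid are the feasible sets of an even delta-matroid, so Corollary~\ref{delta} contains Theorem~\ref{th:bry}. Taking $N$ to be empty gives Theorem~\ref{th:tutte}. For applications to vf-safe delta-matroids and ribbon graphs, we refer to~\cite[Section~3]{CCN}.

\end{document}
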